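\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Characters of graded finitary $2$-categories]
{Characters of graded finitary $2$-categories\\ via $\Bbbk$-split bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

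\begin{abstract}
Consider a graded finitary $2$-category over an algebraically closed field of any
characteristic. We prove that, if its generic Grothendieck algebra is semisimple or
commutative, then all irreducible character values are Laurent polynomials in roots of the
grading parameters, with cyclotomic integers as coefficients. This follows from a theorem on
two-sided cells which holds for every graded finitary $2$-category and also covers all special
modules. No adjunctions are assumed. As an application, we show that the quantum cohomology ring
of the variety of complete flags in $\mathbb{C}^n$, for $n\geq 3$, is not the Grothendieck ring of
any graded finitary $2$-category.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Finitary $2$-categories were introduced in \cite{MM1} as an abstract setting for
categorification. The Grothendieck ring of a graded finitary $2$-category is an algebra of
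finite rank over a ring of Laurent polynomials, and it has a basis with positive structure
constants. Classification results for $2$-representations, such as those in
\cite{KMMZ,MMZ}, often begin with a study of the modules over this algebra.

It is therefore a basic problem to find out what the existence of a categorification says
about an algebra. Mazorchuk, Miemietz and Zhang describe the Grothendieck algebra of a fiat
$2$-category with strongly regular cells in \cite[Section~4]{MMZ}. The theory of special modules
from \cite{KM} applies to all finitary $2$-categories, but it uses only positivity, so it cannot
tell which algebras with a positive basis are categorifiable.

A character value of an algebra over $\bZ[v,v^{-1}]$ can, in general, be any algebraic function of
$v$ which is integral over this ring. In two well-known families of categorifiable algebras, the
values are much more special. For Hecke algebras of finite Coxeter groups, they are Laurent
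polynomials in $v$ with cyclotomic coefficients, see \cite{BC,Lu,AL}. For Grothendieck rings of
multi-fusion categories in characteristic zero, where there is no parameter, they are cyclotomic
integers, by Etingof, Nikshych and Ostrik \cite[Theorem~8.51]{ENO}. The latter theorem has become
a standard obstruction to categorification, see \cite{CMS}. The known proofs of these two facts
are unrelated. The first uses the structure of Coxeter groups and their cells. The second uses
duals, semisimplicity of the Drinfeld center and the Galois symmetry of the $S$-matrix from
\cite{dBG,CG}.

We show that both phenomena are consequences of finiteness alone. Let $\cC$ be any
$\bZ^r$-graded finitary $2$-category over an algebraically closed field of any characteristic. Our main
result, Theorem~\ref{thm1}, says that the characters of projective modules over the algebra
spanned by a two-sided cell of $\cC$ take values in
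\begin{displaymath}
\bZ[\zeta_n][v_1^{\pm 1/n},\dots,v_r^{\pm 1/n}],
\end{displaymath}
for some $n$. Here $\zeta_n$ is a primitive $n$-th root of unity. In particular, as functions of
the $v_i$, these values have no branching inside the torus.

Without adjunctions, the tools of \cite{ENO} are not available. We replace them by the
description of $\Bbbk$-split bimodules in \cite[Theorem~1]{MMZ}. Left and right composition with
$1$-morphisms give two commuting functors on a category attached to the cell, and their product
turns out to be $\Bbbk$-split. This allows us to pass to a pair of commuting functors on a semisimple
category. Such a pair lifts from characteristic $p$ to characteristic zero, whether or not
$\cC$ does. Comparing traces for the lifted pair leads to a congruence,
Proposition~\ref{prop2}, which forces Frobenius elements at different primes to commute.
Theorem~\ref{thm1} is stated in Section~\ref{s2}, the congruence is established in
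Section~\ref{s3}, and the proof is completed in Sections~\ref{s4} and~\ref{s5}.

There are two applications. In Section~\ref{s6}, we obtain the same conclusion for the
characters of all special modules. We also obtain it for all simple modules whenever the generic
Grothendieck algebra is semisimple or commutative. In Section~\ref{s7}, we prove that the quantum
cohomology of complete flag varieties has no graded finitary categorification, for any choice of
basis. Two things are not achieved here. We do not bound $n$, so we do not recover the precise
splitting fields of Hecke algebras. Further, for a general $\cC$, our method cannot separate two
simple modules which have the same multiplicity in all projective modules over the cell algebra.

Several ingredients come from earlier work. Lemma~\ref{lem3} is an elementary case of the
modular invariance of iterated traces, see \cite{BN,CP}. The traces of rotations which we use are
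relatives of the Frobenius--Schur indicators of \cite{NS}. That commuting lifts of Frobenius maps lead
to abelian Galois groups is the theme of \cite{BS}. The choice of exponents in
Subsection~\ref{s3.6} was suggested by proofs of bounded generation for $\mathrm{SL}_2$, see
\cite{MRS}. Subsections~\ref{s4.2} and~\ref{s4.3} adapt arguments from \cite{KM,KMMZ}, and
Lemma~\ref{lem9} uses the method of \cite{DZ}.

\section{Characters of two-sided cells}\label{s2}

\subsection{Graded finitary $2$-categories}\label{s2.1}

Let $\Bbbk$ be an algebraically closed field and set $\bN=\{0,1,2,\dots\}$. A $\Bbbk$-linear category
is {\em finitary} if it is equivalent to the category of finitely generated projective modules
over a finite dimensional algebra. A $2$-category $\cC$ is {\em finitary} if it has finitely many
objects, its morphism categories are finitary, composition is $\Bbbk$-bilinear and the identity
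$1$-morphisms are indecomposable, see \cite{MM1}. We write $\rF\rG$ for the composite of two
$1$-morphisms, and we declare it to be zero if they are not composable.

For indecomposable $\rF$ and $\rG$, write $\rF\leq_J\rG$ if $\rG$ is isomorphic to a summand of
$\rU\rF\rU'$, for some $\rU$ and $\rU'$. The equivalence classes of this preorder are the
{\em two-sided cells}. A cell $\cJ$ is {\em idempotent} if $\rF\rG$ has a summand in $\cJ$, for some
$\rF,\rG\in\cJ$.

Let $r\geq 0$. We say that $\cC$ is {\em $\bZ^r$-graded} if the following holds,
cf.\ \cite{MM3}:
\begin{itemize}
\item the spaces of $2$-morphisms are $\bZ^r$-graded, and both compositions respect degrees;
\item for each $1$-morphism $\rF$ and each $g\in\bZ^r$, there is a {\em shift} $\rF\langle g\rangle$,
together with an invertible $2$-morphism $\rF\to\rF\langle g\rangle$ of degree $g$;
\item there is a set $\mathcal{S}$ of representatives of the isomorphism classes of indecomposable
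$1$-morphisms such that each $1$-morphism decomposes, by means of $2$-morphisms of degree zero, into a
direct sum of shifts of elements of $\mathcal{S}$.
\end{itemize}
For $r=0$, this is no condition. For $\rF\in\mathcal{S}$, homogeneous endomorphisms of non-zero degree
are nilpotent, so they lie in the radical. Hence the multiplicities of the shifts in such a
decomposition are well defined.

Set $\Lambda=\bZ[v_1^{\pm1},\dots,v_r^{\pm1}]$. The {\em Grothendieck ring} $[\cC]$ is the free
$\Lambda$-module with basis $\mathcal{S}$. Its product is given by composition, and
$\rF\langle g\rangle$ has class $v^g\rF$. We regard two-sided cells as subsets of $\mathcal{S}$.
For a two-sided cell $\cJ$, let $\Lambda[\cJ]$ be the free $\Lambda$-module with basis $\cJ$, where
the product is obtained from that of $[\cC]$ by deleting all terms outside $\cJ$. This is an
associative algebra, in general without a unit.

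\subsection{Main Theorem}\label{s2.2}

Let $\Omega$ be an algebraic closure of the field of fractions of $\Lambda$. Set
\begin{displaymath}
A_{\cC}=\Omega\otimes_\Lambda[\cC],\qquad A_{\cJ}=\Omega\otimes_\Lambda\Lambda[\cJ],\qquad
\Lambda_\infty=\bigcup_{n\geq1}\bZ[\zeta_n][v_1^{\pm1/n},\dots,v_r^{\pm1/n}]\subset\Omega.
\end{displaymath}
We call $A_{\cC}$ the {\em generic Grothendieck algebra}. The ring $\Lambda_\infty$ is integrally closed
and is stable under all automorphisms of $\Omega$ over $\Lambda$. For $r=0$, it is the ring of all
cyclotomic integers.

\begin{theorem}\label{thm1}
Let $\cC$ be a $\bZ^r$-graded finitary $2$-category over $\Bbbk$, let $\cJ$ be a two-sided cell of $\cC$
and let $f\in A_{\cJ}$ be an idempotent. Then, for every $\rF\in\cJ$, the trace of $\rF$ on the left
module $A_{\cJ}f$ belongs to $\Lambda_\infty$.
\end{theorem}

If $\cJ$ is not idempotent, then $f=0$. So, in the proof, we assume that $\cJ$ is idempotent.

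\section{Traces of commuting functors}\label{s3}

\subsection{The trace of a functor}\label{s3.1}

Let $\cM$ be an essentially small additive category which is linear over a commutative ring. All
functors are assumed to be linear. For an endofunctor $\Phi$ of $\cM$, let $\tr(\Phi)$ be the quotient
of $\bigoplus_{W}\Hom(W,\Phi W)$ by the relations
\begin{displaymath}
[\varphi\circ\psi]=[\Phi(\psi)\circ\varphi],\qquad\text{where }\ \psi:W\to W',\quad\varphi:W'\to\Phi W.
\end{displaymath}
This is an additive functor of $\Phi$. If $\cM$ is finitary, then $\tr(\Phi)$ is finite dimensional.

Let $\Phi'$ be an endofunctor of another such category $\cM'$. A functor $\Psi:\cM\to\cM'$, together with
an isomorphism $\nu:\Psi\Phi\to\Phi'\Psi$, induces a map
\begin{displaymath}
\Psi_*:\tr(\Phi)\to\tr(\Phi'),\qquad[\varphi]\mapsto[\nu\circ\Psi(\varphi)].
\end{displaymath}
This construction respects composition, and $\Psi_*$ depends only on the isomorphism class of
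$(\Psi,\nu)$. The defining relations show that $\Phi_*$, taken with $\nu=\mathrm{id}$, is the identity
on $\tr(\Phi)$. Consequently, for $Q:\cM\to\cM'$ and $P:\cM'\to\cM$, we have an isomorphism
\begin{equation}\label{eq1}
Q_*:\tr(PQ)\to\tr(QP),
\end{equation}
with inverse $P_*$. The relations also show that \eqref{eq1} is natural in both $P$ and $Q$.

For a commutative ring $\mathcal{O}$ and a finite set $I$, let $\mathcal{V}_I(\mathcal{O})$ be the category of
$I$-tuples of free $\mathcal{O}$-modules of finite rank. An endofunctor $\Phi$ of
$\mathcal{V}_I(\mathcal{O})$ is given by a matrix $(\Phi_{ji})$ of such modules. Composition is given by
matrix multiplication, natural transformations are matrices of linear maps, and
$\tr(\Phi)=\bigoplus_i\Phi_{ii}$.

An endofunctor $\Phi$ of a finitary category $\cM$ is called {\em $\Bbbk$-split} if $\Phi\cong PQ$, for
some functors $Q:\cM\to\mathcal{V}_I(\Bbbk)$ and $P:\mathcal{V}_I(\Bbbk)\to\cM$. In this case,
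\eqref{eq1} gives
\begin{equation}\label{eq2}
\dim\tr(\Phi)=\Tr([Q][P])=\Tr([\Phi]),
\end{equation}
where $[\Phi]$ is the map induced by $\Phi$ on the split Grothendieck group of $\cM$.

We need the following result, which is \cite[Theorem~1]{MMZ} in the form proved in
\cite[Subsection~2.3]{MMZ}. Let $A$ be a basic finite dimensional algebra. If tensoring with a finite
dimensional $A$-$A$-bimodule sends every finite dimensional module to a projective module, then this bimodule is isomorphic to
$\bigoplus_iP_i\otimes_\Bbbk N_i$, where the $P_i$ are projective left modules and the $N_i$ are
right modules. Hence the corresponding endofunctor of $A$-proj is $\Bbbk$-split.

\subsection{Commuting pairs}\label{s3.2}

A {\em commuting pair} consists of endofunctors $X$ and $Y$ of $\cM$ and an isomorphism $c:XY\to YX$.
For $u=(a,b)\in\bN^2$, set $\Phi^u=X^aY^b$ and $E_u=\tr(\Phi^u)$.

Any word in $X$ and $Y$ can be sorted into the form $\Phi^u$ by repeated application of $c^{-1}$.
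Two occurrences of $YX$ in a word never overlap, so the resulting isomorphism does not depend on
the order of the steps. Thus any two words with the same letters are canonically isomorphic, and these
isomorphisms are compatible with concatenation. In particular, $\Phi^t\Phi^u\cong\Phi^u\Phi^t$, and
$t\mapsto(\Phi^t)_*$ defines an action of the monoid $\bN^2$ on $E_u$. The element $u$ acts as the
identity. If $a,b\geq1$, then the action therefore extends to $\bZ^2$.

\subsection{The congruence}\label{s3.3}

In Subsections~\ref{s3.3}, \ref{s3.5} and~\ref{s3.6}, we assume $\Bbbk=\overline{\mathbb{F}}_p$.
Let $\mathbb{W}$ be the ring of Witt vectors of $\Bbbk$. For an operator $T$ on a finite dimensional
vector space, let $\br(T)\in\mathbb{W}$ be the sum of the Teichm\"uller lifts of its eigenvalues, counted
with multiplicities. We identify the subring of $\mathbb{W}$ generated by roots of unity with a ring of
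cyclotomic integers in $\overline{\bQ}$. For a commuting pair on a finitary category, set
\begin{displaymath}
B(u,t)=\br(t\,|\,E_u),\qquad\varepsilon=(1,0).
\end{displaymath}

\begin{proposition}\label{prop2}
Let $X$ and $Y$ be endofunctors of a finitary category over $\overline{\mathbb{F}}_p$ with $XY=YX$.
Let $N$ be a positive integer prime to $p$. Assume that, for all $a,b\geq1$, the eigenvalues of
$(a,0)$ on $E_{(a,b)}$ are $N$-th roots of unity. Let $m$ and $\ell$ be primes which do not divide
$pN$ and satisfy $\ell\equiv1\pmod m$. Set $w=(m,1)$. If $X^mY$ is $\Bbbk$-split, then
\begin{displaymath}
B(\ell w,\ell N\varepsilon)\equiv B(w,N\varepsilon)\pmod{\ell\,\bZ[\zeta_m]}.
\end{displaymath}
\end{proposition}

Both sides belong to $\bZ[\zeta_m]$, as the $m$-th powers of the two operators involved are unipotent.

\subsection{Change of basis in the semisimple case}\label{s3.4}

Consider a commuting pair on $\mathcal{V}_I(\mathcal{O})$. Each $E_u$ is a free $\mathcal{O}$-module of finite
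rank. For $u,t\in\bN^2$, set $Z(u,t)=\Tr(t\,|\,E_u)$.

\begin{lemma}\label{lem3}
If $\alpha,\beta,\gamma,\delta\in\bN$ satisfy $\alpha\delta-\beta\gamma=1$, then
\begin{displaymath}
Z(\alpha u+\beta t,\gamma u+\delta t)=Z(u,t).
\end{displaymath}
\end{lemma}

\begin{proof}
Every such matrix is a product of the two elementary unipotent matrices. As $u$ acts trivially on
$E_u$, we have $Z(u,t+u)=Z(u,t)$. It remains to show that $Z(u+t,t)=Z(u,t)$.

Set $\Phi=\Phi^u$ and $\Psi=\Phi^t$, and let $\nu:\Psi\Phi\to\Phi\Psi$ be the canonical isomorphism.
Choose bases in all $\Phi_{ji}$ and $\Psi_{ji}$. For a basis element $x\in\Phi_{ii}$, we have
\begin{displaymath}
\Psi_*(x)=\sum_j\sum_y(1\otimes y^*)\big(\nu(y\otimes x)\big)\in\bigoplus_j\Phi_{jj}.
\end{displaymath}
Here $y$ runs over the basis of $\Psi_{ji}$, and $y^*$ is the dual basis element. Therefore
\begin{equation}\label{eq3}
Z(u,t)=\sum_i\sum_{x,y}(x^*\otimes y^*)\big(\nu(y\otimes x)\big),
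\end{equation}
where $x$ and $y$ run over the bases of $\Phi_{ii}$ and $\Psi_{ii}$, respectively.

On $E_{u+t}\cong\tr(\Phi\Psi)=\bigoplus_{i,j}\Phi_{ij}\otimes\Psi_{ji}$, the map $\Psi_*$ is the isomorphism
\eqref{eq1} followed by $\nu$. Thus it sends $x\otimes y\in\Phi_{ij}\otimes\Psi_{ji}\subset(\Phi\Psi)_{ii}$
to $\nu(y\otimes x)\in(\Phi\Psi)_{jj}$. Only the terms with $i=j$ contribute to its trace, which is
therefore also given by \eqref{eq3}.
\end{proof}

\subsection{Lifting to characteristic zero}\label{s3.5}

Let $X$, $Y$ and $w$ be as in Proposition~\ref{prop2}, and set $\Gamma=\bN w+\bN(w+\varepsilon)$.

\begin{lemma}\label{lem4}
There is a power $q>1$ of $p$ with the following properties.
\begin{enumerate}[$($a$)$]
\item\label{lem4.1} We have $B(u,qt)=B(u,t)$, for all $u,t\in\Gamma$ with $u\neq0$.
\item\label{lem4.2} Let $u_0,t_0\in\Gamma$ be non-zero, and let $n,\alpha,\beta$ be positive integers.
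Assume that the two coordinates of $u=\alpha u_0+\beta q^nt_0$ are coprime. Then there is $t\in\Gamma$
such that
\begin{displaymath}
\det(u,t)=\det(u_0,t_0)\quad\text{and}\quad B(u,t)\equiv B(u_0,t_0)\pmod{q^n\mathbb{W}}.
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
We first pass to a semisimple category. Write $X^mY\cong\Phi:=PQ$ as in Subsection~\ref{s3.1}. The
equality $XY=YX$ gives an isomorphism $c:\Phi X\to X\Phi$. Set $\Psi=X\Phi$. The commuting pair
$(\Phi,\Psi,c\Phi)$ is isomorphic to the strictly commuting pair $(X^mY,X^{m+1}Y)$. So, under the
identification of $\bN^2$ with $\Gamma$, its trace spaces and actions are the $E_u$, for $u\in\Gamma$,
with the action of $\Gamma$. Now set
\begin{displaymath}
\Phi'=QP,\qquad\Psi'=QXP,\qquad c'=QcP:\Phi'\Psi'\to\Psi'\Phi'.
\end{displaymath}
This is a commuting pair on $\mathcal{V}_I(\Bbbk)$. We have
\begin{displaymath}
Q\Phi=\Phi'Q,\qquad Q\Psi=\Psi'Q,\qquad Q(c\Phi)=c'Q.
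\end{displaymath}
Hence $Q_*$ is a $\Gamma$-equivariant map from $E_u$ to the corresponding space $E'_u$ for the new pair.
A non-empty word in $\Phi$ and $\Psi$ has the form $P_1Q$, and the same word in $\Phi'$ and $\Psi'$ equals
$QP_1$. By \eqref{eq1}, the map $Q_*$ is therefore bijective for $u\neq0$.

In some bases, the finitely many matrix entries of $c'$ lie in a finite field $\mathbb{F}_q$. All operators
on $E'_u$ are then defined over $\mathbb{F}_q$, which proves \eqref{lem4.1}. Lift these entries arbitrarily to
the ring $\mathcal{O}\subset\mathbb{W}$ of Witt vectors of $\mathbb{F}_q$. As $\mathcal{O}$ is local, the lift of
$c'$ is invertible. We obtain a commuting pair on $\mathcal{V}_I(\mathcal{O})$ whose operators lift those on
the $E'_u$. Let $Z(u,t)$, for $u,t\in\Gamma$, be their traces.

Next we recall a classical congruence. Let $T$ be a square matrix over $\mathcal{O}$, with reduction
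$\overline{T}$. Then
\begin{equation}\label{eq4}
\Tr(T^{q^n})\equiv\br(\overline{T})\pmod{q^n\mathbb{W}}.
\end{equation}
Indeed, expand $\Tr(T^{q^n})$ as a sum over closed walks of length $q^n$, and group the walks into orbits
under rotation. An orbit of size $p^i$ comes from a closed walk of length $p^i$, of weight $z$ say. It
contributes $p^iz^{q^n/p^i}$. Since $z^q\equiv z\pmod p$, this is congruent modulo $q^n$ to the contribution
of the same walk to $\Tr(T^{q^{n+1}})$. The remaining orbits in $\Tr(T^{q^{n+1}})$ have size divisible by $q^n$.
Hence $\Tr(T^{q^{n'}})\equiv\Tr(T^{q^n})\pmod{q^n}$, for all $n'\geq n$. As $n'$ runs through the multiples of
a suitable integer, the $q^{n'}$-th power of each eigenvalue of $T$ converges to the Teichm\"uller lift of its
residue. This proves \eqref{eq4}. In particular, $B(u,t)\equiv Z(u,q^nt)\pmod{q^n}$, for $u\neq0$.

In the situation of \eqref{lem4.2}, the integers $\alpha$ and $\beta q^n$ are coprime. Choose
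$\gamma,\delta\in\bN$ with $\alpha\delta-\beta\gamma q^n=1$ and set $t=\gamma u_0+\delta t_0$. Then
$\det(u,t)=\det(u_0,t_0)$. Lemma~\ref{lem3}, applied with $\alpha,\beta,\gamma q^n,\delta$, gives
$Z(u,q^nt)=Z(u_0,q^nt_0)$. The claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop2}}\label{s3.6}

Let $q$ be as in Lemma~\ref{lem4}. Note that $\ell$ is odd. By Dirichlet's theorem, there are distinct primes
$g$ and $h$ with
\begin{displaymath}
g\equiv h\equiv1\pmod{\ell pN},\qquad g\not\equiv1\pmod{\ell^2}.
\end{displaymath}
The closed subgroup generated by $q$ in $(\bZ/mN)^\times\times\bZ_g^\times\times\bZ_h^\times$ has finite index.
Indeed, some power of $q$ lies in $\{1\}\times(1+g\bZ_g)\times(1+h\bZ_h)$. The closed subgroup generated by this
power is the product of its pro-$g$ part and its pro-$h$ part, and these are open in $1+g\bZ_g$ and $1+h\bZ_h$.
Let $j\geq2$ be a multiple of this index. Then
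\begin{equation}\label{eq5}
\ell^j\text{ is congruent to a power of }q\text{ modulo }mNg^\lambda h^\mu,\text{ for all }\lambda,\mu\in\bN.
\end{equation}
Consider the following two elements of $\Gamma$:
\begin{displaymath}
t_1=(1+\ell^jN)w+\ell^{j-1}N\varepsilon,\qquad t_2=Nw+N\varepsilon.
\end{displaymath}
We have $\det(\ell w,t_1)=-\ell^jN$ and $\det(w,t_2)=-N$. We claim that
\begin{equation}\label{eq6}
B(\ell w,t_1)=B(w,t_2).
\end{equation}
It suffices to prove this modulo $q^n$, for every $n\geq1$.

Fix $n$. The powers of $g$ modulo $\ell^j$ are exactly the residues congruent to $1$ modulo $\ell$. So there
is a residue class of $\lambda$ modulo $q^n\ell^{j-1}$ on which
\begin{displaymath}
\lambda\equiv0\pmod{q^n}\qquad\text{and}\qquad m(g^\lambda-1)\equiv\ell^{j-1}N\pmod{\ell^j}.
\end{displaymath}
Take $\lambda>0$ in this class and $\mu>0$ divisible by $q^n\ell^{j-1}$. Then $D:=m(g^\lambda-h^\mu)$ satisfies
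\begin{displaymath}
D\equiv0\pmod{q^nN},\qquad D\equiv\ell^{j-1}N\pmod{\ell^j}.
\end{displaymath}
As $\log g/\log h$ is irrational, the numbers $\lambda\log g-\mu\log h$, for such $\lambda$ and $\mu$, are dense in
$\mathbb{R}$. We may therefore also arrange that $0<D<h^\mu/(\ell+1)$. Set
\begin{displaymath}
u=h^\mu w+D\varepsilon=(mg^\lambda,h^\mu).
\end{displaymath}
The coordinates of $u$ are coprime. We have
$u=\alpha_1\ell w+\beta_1q^nt_1=\alpha_2w+\beta_2q^nt_2$, where
\begin{displaymath}
\beta_1=\frac{D}{q^n\ell^{j-1}N},\quad
\alpha_1=\frac{h^\mu-\beta_1q^n(1+\ell^jN)}{\ell},\quad
\beta_2=\frac{D}{q^nN},\quad\alpha_2=h^\mu-D.
\end{displaymath}
These four numbers are positive, by the bounds on $D$. They are integers, by the congruences for $D$. For
$\alpha_1$, note that $\beta_1q^n\equiv1\equiv h^\mu\pmod\ell$.

Lemma~\ref{lem4}\eqref{lem4.2} now gives $t_1',t_2'\in\Gamma$ such that $\det(u,t_1')=\ell^j\det(u,t_2')$ and
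\begin{displaymath}
B(\ell w,t_1)\equiv B(u,t_1'),\qquad B(w,t_2)\equiv B(u,t_2')\pmod{q^n}.
\end{displaymath}
As the coordinates of $u$ are coprime, $t_1'-\ell^jt_2'\in\bZ u$. Hence $B(u,t_1')=B(u,\ell^jt_2')$.

Write $u=(a,b)$. The operators $(a,0)$ and $(0,b)$ on $E_u$ are mutually inverse, and their eigenvalues are
$N$-th roots of unity. So all eigenvalues of all elements of $\bZ^2$ on $E_u$ have order dividing
$Nab=mNg^\lambda h^\mu$. By \eqref{eq5} and Lemma~\ref{lem4}\eqref{lem4.1}, for some $i$ we have
\begin{displaymath}
B(u,\ell^jt_2')=B(u,q^it_2')=B(u,t_2').
\end{displaymath}
This proves \eqref{eq6}.

The right hand side of \eqref{eq6} equals $B(w,N\varepsilon)$. On $E_{\ell w}$, the element $t_1$ acts as
$w+\ell^{j-2}(\ell N\varepsilon)$. The eigenvalues of $w$ on this space are $\ell$-th roots of unity. Those of
$\ell N\varepsilon$ are $m$-th roots of unity, so they do not change when raised to the power $\ell^{j-2}$.
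Triangularising the two operators simultaneously, we obtain
$B(\ell w,t_1)\equiv B(\ell w,\ell N\varepsilon)$ modulo $1-\zeta_\ell$. Since
$(1-\zeta_\ell)\bZ[\zeta_{m\ell}]\cap\bZ[\zeta_m]=\ell\,\bZ[\zeta_m]$, the proof is complete. \qed

\section{Proof of Theorem~\ref{thm1}: the ungraded case}\label{s4}

In this section, except in Subsection~\ref{s4.2}, we assume $r=0$. We write $R=\bZ[\cJ]$.

\subsection{Reduction to $\overline{\mathbb{F}}_p$}\label{s4.1}

The direct sum of all morphism categories of $\cC$ is a finitary monoidal category $\mathcal{A}$, whose unit
may be decomposable. We will use only $\mathcal{A}$, and the assertion depends only on its Grothendieck ring
with the basis $\mathcal{S}$.

Choose bases of the morphism spaces between elements of $\mathcal{S}$ which consist of identities and radical
morphisms. Fix decompositions of the unit and of all products $\rF\rG$ into indecomposables. Then $\mathcal{A}$
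is described by finitely many scalars. These are the structure constants of the two products of morphisms,
and the matrix entries of the associativity and unit constraints and of their inverses. The axioms of a monoidal
category are polynomial identities, with integer coefficients, in these scalars. So is the statement that
the radical basis elements span a nilpotent ideal.

The ring generated by the scalars has a homomorphism to $\overline{\mathbb{F}}_p$, for some $p$. Applying it, we
get a finitary monoidal category over $\overline{\mathbb{F}}_p$ with the same Grothendieck ring and the same basis.
Hence we may assume that $\Bbbk=\overline{\mathbb{F}}_p$. By the coherence theorem, we may also assume that
$\mathcal{A}$ is strict.

\subsection{A positive idempotent}\label{s4.2}

The next lemma is essentially contained in \cite{KM}. We allow any $r$, for use in Section~\ref{s6}.

\begin{lemma}\label{lem5}
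Consider the real algebra obtained from $\Lambda[\cJ]$ by specialising the $v_i$ to positive real numbers.
It contains an idempotent $e$ all of whose coordinates are positive. Moreover, $exe=d(x)e$, for a linear form $d$
which is positive on $\cJ$. In particular, $d(exe)=d(xe)=d(x)$.
\end{lemma}

\begin{proof}
Some element of $\cJ$ is a summand of $\rF\rG$, with $\rF,\rG\in\cJ$. Hence each $\rW'\in\cJ$ is a summand of
some $(\rU\rF)(\rG\rU')$. Summands of $\rU\rF$ or $\rG\rU'$ which lie strictly above $\cJ$ cannot contribute to
$\rW'$. So $\rW'$ is a summand of a product of two elements of $\cJ$, and therefore also of a product of three.
Given $\rW\in\cJ$, the middle factor is a summand of some $\rU\rW\rU'$. The same argument now shows that $\rW'$ is a
summand of $\rF'\rW\rG'$, for some $\rF',\rG'\in\cJ$.

Thus, for $a=\sum_{\rF\in\cJ}\rF$, the map $x\mapsto axa$ has a positive matrix. Let $\lambda^2$, with $\lambda>0$, be
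its Perron--Frobenius eigenvalue. Then $e=\lim_na^{2n+1}/\lambda^{2n+1}$ exists and is a positive eigenvector. The
element $ae=ea$ is a non-negative eigenvector, so it equals $\lambda e$. It follows that $e^2=e$. Finally,
$x\mapsto exe$ is idempotent and has a positive matrix, so it has rank one.
\end{proof}

\subsection{A category with $\Bbbk$-split action}\label{s4.3}

Let $\mathcal{A}_{\geq\cJ}$ be the additive closure of all indecomposables in the cells $\cJ'\geq_J\cJ$. Consider the
ideals of $\mathcal{A}_{\geq\cJ}$ which are stable under left and right multiplication by $\mathcal{A}$ and do not
contain $\mathrm{id}_{\rW}$, for any $\rW\in\cJ$. As the endomorphism algebra of each such $\rW$ is local, the sum of all
these ideals is again such an ideal. Let $\cM$ be the quotient of $\mathcal{A}_{\geq\cJ}$ by this sum.

The category $\cM$ is finitary, and its split Grothendieck group is $R$. For $\rF,\rG\in\mathcal{A}_{\geq\cJ}$, let
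$X_{\rF}$ be left multiplication by $\rF$ on $\cM$, and let $Y_{\rG}$ be right multiplication by $\rG$. These functors
commute strictly. Objects in cells strictly above $\cJ$ act as zero.

\begin{lemma}\label{lem6}
For all $\rF,\rG\in\mathcal{A}_{\geq\cJ}$, the functor $X_{\rF}Y_{\rG}$ is $\Bbbk$-split.
\end{lemma}

\begin{proof}
We follow the idea of \cite[Theorem~2]{KMMZ}, cf.\ \cite[Proposition~2]{MMZ}. By additivity, it is enough to consider
$\rF,\rG\in\cJ$. Each morphism $\varphi$ in $\cM$ is isomorphic to $\mathrm{id}_{\rU}\oplus\varphi^0$, with $\varphi^0$
in the radical. Let $\rho(\varphi)\in R$ be the class of $\rU$. It is the class of the image of $\varphi$ modulo the
radical, so $\rho$ is well defined and additive on direct sums. For $\rF,\rG,\rF',\rG'\in\cJ$, we have
\begin{displaymath}
\rho(\rF'\rF\varphi\rG\rG')=\rF'\rho(\rF\varphi\rG)\rG'+\rho\big(\rF'(\rF\varphi\rG)^0\rG'\big).
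\end{displaymath}
Let $e=\sum e_{\rF}\rF$ and $d$ be as in Lemma~\ref{lem5}. Multiply this equality by
$e_{\rF'}e_{\rF}e_{\rG}e_{\rG'}$, sum over all four indices and apply $d$. As $e^2=e$ and $d(exe)=d(x)$, both the left
hand side and the first term on the right hand side give
$\sum e_{\rF}e_{\rG}\,d(\rho(\rF\varphi\rG))$. By positivity, all remaining terms vanish. Thus, for
$\psi=(\rF\varphi\rG)^0$, the morphism $\rF'\psi\rG'$ is radical, for all $\rF',\rG'\in\cJ$. The same then holds for all
$\rF',\rG'\in\mathcal{A}_{\geq\cJ}$.

Suppose that $\psi\neq0$. By the definition of $\cM$, the stable ideal generated by $\psi$ contains the identity of an
element of $\cJ$. So some $\rU\psi\rU'$ has a summand $\mathrm{id}_{\rW}$, with $\rW\in\cJ$. Choose $\rF',\rG'\in\cJ$
such that $\rF'\rW\rG'\neq0$ in $\cM$. Then $(\rF'\rU)\psi(\rU'\rG')$ is not radical, a contradiction.

Hence $\rF\varphi\rG$ is always the direct sum of an isomorphism and a zero morphism. Write $\cM\simeq A$-proj, with $A$
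basic. Every finite dimensional $A$-module is the cokernel of some $\varphi$. So the right exact extension of
$X_{\rF}Y_{\rG}$ sends every such module to a projective module. The claim follows from \cite[Theorem~1]{MMZ}, as recalled
in Subsection~\ref{s3.1}.
\end{proof}

\subsection{Bilinear forms on $R$}\label{s4.4}

For $x,y\in R$, let $\langle x,y\rangle$ be the trace of the map $z\mapsto xzy$ on $R$. By Lemma~\ref{lem6} and
\eqref{eq2}, we have
\begin{equation}\label{eq7}
\langle\rF,\rG\rangle=\dim\tr(X_{\rF}Y_{\rG}).
\end{equation}
The operators $(X_{\rF})_*$ and $(Y_{\rG})_*$ on $\tr(X_{\rF}Y_{\rG})$ are mutually inverse. By naturality of \eqref{eq1},
the first one is natural in $\rG$ and the second one is natural in $\rF$. So both are block diagonal with respect to
decompositions of $\rF$ and $\rG$ into indecomposables. As $\cJ$ is finite, only finitely many elements of
$\overline{\mathbb{F}}_p^{\,\times}$ occur as their eigenvalues. Fix $N\geq1$, prime to $p$, such that all these eigenvalues are
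$N$-th roots of unity.

For a prime $m$ not dividing $pN$ and for $\rF,\rG\in\mathcal{A}_{\geq\cJ}$, set
\begin{displaymath}
\langle\rF,\rG\rangle_m=\br\big((X_{\rF})_*^N\,\big|\,\tr(X_{\rF}^mY_{\rG})\big).
\end{displaymath}
As $X_{\rF}^m=X_{\rF^m}$, this is a sum of $m$-th roots of unity.

\begin{lemma}\label{lem7}
This defines a bilinear form $R\times R\to\bZ[\zeta_m]$. For $\rF,\rG\in\cJ$, we have:
\begin{enumerate}[$($a$)$]
\item\label{lem7.1} $\langle\rF,\rG\rangle_m\equiv\langle\rF^m,\rG\rangle$ modulo $1-\zeta_m$;
\item\label{lem7.2} $\langle\rF^\ell,\rG^\ell\rangle_m\equiv\langle\rF,\rG\rangle_m$ modulo $\ell$, for every prime
$\ell\equiv1\pmod m$ which does not divide $pN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity in $\rG$ follows from naturality. Let $\rF=\rF_1\oplus\rF_2$. Then $\tr(X_{\rF}^mY_{\rG})$ is a direct sum of
subspaces indexed by $\{1,2\}^m$. By naturality of \eqref{eq1}, the map $(X_{\rF})_*$ permutes these subspaces by rotating the
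index. The two constant indices contribute $\langle\rF_1,\rG\rangle_m+\langle\rF_2,\rG\rangle_m$.

As $m$ is a prime not dividing $N$, the other indices form orbits of length $m$ under $(X_{\rF})_*^N$. An operator $T$ which
permutes $m$ direct summands cyclically is conjugate to $\omega T$, where $\omega\in\Bbbk$ is a primitive $m$-th root of unity.
Hence $\br(T)=0$. This proves additivity in $\rF$. Objects strictly above $\cJ$ act as zero, so the form is defined on $R$.

Claim~\eqref{lem7.1} follows from \eqref{eq7}, since every $m$-th root of unity is congruent to $1$ modulo $1-\zeta_m$.
Claim~\eqref{lem7.2} is Proposition~\ref{prop2} for $X=X_{\rF}$ and $Y=Y_{\rG}$. Its hypotheses hold by Lemma~\ref{lem6} and the
choice of $N$, because $X^a=X_{\rF^a}$ and $Y^b=Y_{\rG^b}$.
\end{proof}

\subsection{Frobenius elements commute}\label{s4.5}

Let $\mathrm{Irr}$ be the set of non-zero characters of simple modules over $A_{\cJ}=\overline{\bQ}\otimes R$. These characters
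are linearly independent. A composition series of the bimodule $A_{\cJ}$ gives
\begin{displaymath}
\langle x,y\rangle=\sum_{\chi,\xi\in\mathrm{Irr}}n(\chi,\xi)\,\chi(x)\,\xi(y),\qquad\text{where }\ n(\chi,\xi)\in\bN.
\end{displaymath}
Let $K$ be a finite Galois extension of $\bQ$ which contains the eigenvalues of all elements of $\cJ$ on the regular module
of the algebra $A_{\cJ}$ with a unit adjoined. The group $\Gal(K/\bQ)$ acts on $\mathrm{Irr}$ by
$(\sigma\chi)(x)=\sigma(\chi(x))$, for $x\in R$. As the form $\langle\ ,\ \rangle$ is rational, we have
$n(\sigma\chi,\sigma\xi)=n(\chi,\xi)$.

\begin{lemma}\label{lem8}
If $\gamma$ lies in the commutator subgroup of $\Gal(K/\bQ)$, then $n(\gamma\chi,\xi)=n(\chi,\xi)$, for all
$\chi,\xi\in\mathrm{Irr}$.
\end{lemma}

\begin{proof}
All characters and forms are extended linearly when we extend scalars. Fix $x,y\in\cJ$ and $\sigma,\tau\in\Gal(K/\bQ)$.
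For an eigenvalue $\lambda\neq0$ of $x$, let $e_\lambda\in K\otimes R$ be the corresponding spectral idempotent. Set
$x^\sigma=\sum_\lambda\sigma(\lambda)e_\lambda$, and define $y^\sigma$ similarly. As $\chi(e_\lambda)$ is an integer, we have
\begin{equation}\label{eq8}
\chi(x^\sigma)=\sigma(\chi(x)),\qquad\text{for all }\chi\in\mathrm{Irr}.
\end{equation}
Let $\ell$ be a sufficiently large prime, and let $\mathfrak{l}$ be a prime of $K$ above $\ell$ with Frobenius element
$\sigma$. The Jordan decomposition of $x$ shows that $x^\ell\equiv x^\sigma\pmod{\mathfrak{l}}$, and likewise for $y$.

Let $m$ be a prime which is unramified in $K$ and does not divide $pN$. Then
$\Gal(K(\zeta_m)/\bQ)=\Gal(K/\bQ)\times(\bZ/m)^\times$. By Chebotarev's theorem, infinitely many primes of $K(\zeta_m)$ have
Frobenius element $(\sigma,1)$. They lie above primes $\ell\equiv1\pmod m$. By Lemma~\ref{lem7}\eqref{lem7.2}, the two sides of
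\begin{equation}\label{eq9}
\langle x^\sigma,y^\sigma\rangle_m=\langle x,y\rangle_m
\end{equation}
are congruent modulo almost all of these primes. Hence \eqref{eq9} holds.

Now assume also that $m$ is large, and that $\mathfrak{m}$ is a prime of $K(\zeta_m)$ above $m$ whose restriction to $K$ has
Frobenius element $\tau$. There are infinitely many such $m$. Set
\begin{displaymath}
S(z,z')=\sum_{\chi,\xi}n(\chi,\xi)\,(\tau\chi)(z)\,\xi(z').
\end{displaymath}
For $z\in\cJ$, we have $\chi(z^m)\equiv(\tau\chi)(z)\pmod{\mathfrak{m}}$. So Lemma~\ref{lem7}\eqref{lem7.1} gives
$\langle z,z'\rangle_m\equiv S(z,z')\pmod{\mathfrak{m}}$, for $z,z'\in\cJ$. By bilinearity, the same holds whenever the coordinates
of $z$ and $z'$ are integral at $\mathfrak{m}$. Thus \eqref{eq9} gives $S(x^\sigma,y^\sigma)\equiv S(x,y)\pmod{\mathfrak{m}}$. The
two sides do not depend on $m$, so they are equal. By \eqref{eq8}, this means that $\sigma(S(x,y))=S(x,y)$.

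Consequently, $S$ takes rational values on $R\times R$. The coefficient of $\chi\otimes\xi$ in $S$ is $n(\tau^{-1}\chi,\xi)$.
By linear independence of characters,
\begin{displaymath}
n(\tau^{-1}\chi,\xi)=n(\tau^{-1}\sigma\chi,\sigma\xi)=n(\sigma^{-1}\tau^{-1}\sigma\chi,\xi).
\end{displaymath}
Replacing $\chi$ by $\tau\chi$ gives the claim for $\gamma=\sigma^{-1}\tau^{-1}\sigma\tau$. The lemma follows.
\end{proof}

The trace of $\rF\in\cJ$ on $A_{\cJ}f$ equals $\sum_{\chi,\xi}n(\chi,\xi)\chi(\rF)\xi(f)$, where all $\xi(f)$ are integers.
This is an algebraic integer in $K$. By Lemma~\ref{lem8}, it is fixed by the commutator subgroup of $\Gal(K/\bQ)$. By the
Kronecker--Weber theorem, it is a cyclotomic integer. This proves Theorem~\ref{thm1} for $r=0$.

\section{Proof of Theorem~\ref{thm1}: the graded case}\label{s5}

\subsection{Algebraic functions with cyclotomic values}\label{s5.1}

We use two classical theorems. Loxton's theorem \cite{Lo} says that, for each $C>0$, there is $L$ with the following
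property: every cyclotomic integer whose conjugates all have absolute value at most $C$ is a sum of at most $L$ roots of
unity. Laurent's theorem \cite{La} says that the Zariski closure of any set of torsion points in an algebraic torus over
$\overline{\bQ}$ is a finite union of translates of subtori by torsion points. Write $\mathbb{T}^r=(\overline{\bQ}^\times)^r$.

\begin{lemma}\label{lem9}
Let $y\in\Omega$ be integral over $\Lambda$, with minimal polynomial $\phi(v,T)\in\Lambda[T]$. Assume that $\phi(\zeta,T)$ has a
cyclotomic root, for a Zariski dense set of torsion points $\zeta\in\mathbb{T}^r$. Then $y\in\Lambda_\infty$.
\end{lemma}

\begin{proof}
The polynomial $\phi$ is monic and has integer coefficients. Hence the roots of all $\phi(\zeta,T)$, and their conjugates, are
algebraic integers of bounded absolute value. By Loxton's theorem, there is $L$ such that the torsion points of
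\begin{displaymath}
V=\{(v,z)\in\mathbb{T}^r\times\mathbb{T}^L\,:\,\phi(v,z_1+\dots+z_L)=0\}
\end{displaymath}
project onto a dense subset of $\mathbb{T}^r$. By Laurent's theorem, $V$ contains a torsion translate of a subtorus $H$ which
maps onto $\mathbb{T}^r$. Modifying the translation by a torsion point of $H$, we may assume that it has the form
$(1,\omega_1,\dots,\omega_L)$.

The surjection $H\to\mathbb{T}^r$ has a section up to isogeny. So there are $n\geq1$ and $a_1,\dots,a_L\in\bZ^r$ such that
$(s^n,\omega_1s^{a_1},\dots,\omega_Ls^{a_L})\in V$, for all $s\in\mathbb{T}^r$. Thus $\sum_i\omega_iv^{a_i/n}\in\Lambda_\infty$ is a
root of $\phi$. It is conjugate to $y$ over $\Lambda$, and hence $y\in\Lambda_\infty$.
\end{proof}

\subsection{Specialisation at roots of unity}\label{s5.2}

For $n\geq1$, let $\cC_n$ be the $2$-subcategory of $\cC$ with the same objects and $1$-morphisms, whose $2$-morphisms are the
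sums of homogeneous $2$-morphisms with degrees in $n\bZ^r$. This is a finitary $2$-category. Its indecomposable $1$-morphisms
are, up to isomorphism, the $\rF\langle g\rangle$, with $\rF\in\mathcal{S}$ and $g\in(\bZ/n)^r$. They are pairwise non-isomorphic,
because endomorphisms of $\rF$ of non-zero degree are radical.

Shifting is composition with a shift of an identity $1$-morphism. So the shifts of the elements of $\cJ$ form a two-sided cell
$\cJ_n$ of $\cC_n$, and
\begin{displaymath}
\bZ[\cJ_n]=\Lambda[\cJ]/(v_1^n-1,\dots,v_r^n-1)\Lambda[\cJ].
\end{displaymath}
For $\zeta\in\mathbb{T}^r$, let $A_\zeta$ be the $\overline{\bQ}$-algebra obtained from $\Lambda[\cJ]$ by setting $v=\zeta$. If
$\zeta^n=1$, then $A_\zeta$ is a direct factor of $\overline{\bQ}\otimes\bZ[\cJ_n]$. We apply Section~\ref{s4} to $\cC_n$. It shows
that, for any torsion point $\zeta$ and any idempotent $f'\in A_\zeta$, the trace of $\rF\in\cJ$ on $A_\zeta f'$ is cyclotomic.

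Now let $y$ be the trace of $\rF$ on $A_{\cJ}f$. It is a sum of eigenvalues of a matrix over $\Lambda$, so it is integral over
$\Lambda$. It is also the trace of the map $z\mapsto\rF zf$ on $A_{\cJ}$. Hence it belongs to the subalgebra $\mathcal{B}\subset\Omega$
generated by $\overline{\bQ}\otimes\Lambda$ and the coordinates of $f$.

By Chevalley's theorem, for all $\zeta$ in a dense open subset of $\mathbb{T}^r$, there is a homomorphism of
$\overline{\bQ}$-algebras $s:\mathcal{B}\to\overline{\bQ}$ with $s(v)=\zeta$. Then $s(f)$ is an idempotent in $A_\zeta$, and $s(y)$ is
the trace of $\rF$ on $A_\zeta s(f)$. If $\zeta$ is a torsion point, then $s(y)$ is therefore a cyclotomic root of $\phi(\zeta,T)$,
where $\phi$ is the minimal polynomial of $y$. As torsion points are dense, Lemma~\ref{lem9} gives $y\in\Lambda_\infty$. This completes
the proof of Theorem~\ref{thm1}. \qed

\section{Application: simple modules over the Grothendieck algebra}\label{s6}

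\subsection{Apex and special modules}\label{s6.1}

Let $L$ be a simple $A_{\cC}$-module. Let $\cJ$ be maximal among the two-sided cells which do not annihilate $L$. The span of all
cells $\cJ'\geq_J\cJ$ is an ideal of $A_{\cC}$, and it acts on $L$ non-trivially, through $A_{\cJ}$. A simple module on which an ideal
acts non-trivially remains simple over this ideal, and it is determined by its restriction to the ideal. So $L$ is a simple
$A_{\cJ}$-module with $A_{\cJ}L\neq0$. In particular, $\cJ$ is idempotent. It is called the {\em apex} of $L$, see \cite{KM}.

Identify $v_1,\dots,v_r$ with algebraically independent positive real numbers, and $\Omega$ with the algebraic closure in $\mathbb{C}$
of the field which they generate. The idempotent $e$ of Lemma~\ref{lem5} is a normalised Perron--Frobenius eigenvector of a matrix over
$\Omega$, so it lies in $A_{\cJ}$. As $eA_{\cJ}e=\Omega e$, exactly one simple $A_{\cJ}$-module is not annihilated by $e$. We call $L$
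{\em special} if $eL\neq0$. These are the special modules of \cite{KM}.

\subsection{Main results of this section}\label{s6.2}

\begin{theorem}\label{thm10}
Let $\cC$ be a $\bZ^r$-graded finitary $2$-category, and let $L$ be a simple $A_{\cC}$-module with apex $\cJ$. Assume that one of the
following conditions holds.
\begin{enumerate}[$($a$)$]
\item\label{thm10.1} The algebra $A_{\cC}$ is semisimple or commutative.
\item\label{thm10.2} The module $L$ is special.
\item\label{thm10.3} If $L'$ is a simple $A_{\cJ}$-module such that $A_{\cJ}L'\neq0$ and $[A_{\cJ}f:L']=[A_{\cJ}f:L]$, for all
idempotents $f\in A_{\cJ}$, then $L'\cong L$.
\end{enumerate}
Then the character of $L$ takes values in $\Lambda_\infty$ on the whole of $[\cC]$.
\end{theorem}

\begin{proof}
Assume \eqref{thm10.3}. Let $\sigma$ be an automorphism of $\Omega$ which fixes $\Lambda_\infty$ pointwise, and let $L^\sigma$ be the
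twist of $L$ by $\sigma$. By Theorem~\ref{thm1} and linear independence of characters, $[A_{\cJ}f:L^\sigma]=[A_{\cJ}f:L]$, for all $f$.
Hence $L^\sigma\cong L$ over $A_{\cJ}$, and therefore also over $A_{\cC}$. So the character values of $L$ lie in the field of fractions
of $\Lambda_\infty$. They are integral over $\Lambda$, so they lie in $\Lambda_\infty$.

To deduce \eqref{thm10.3} from either of the other conditions, it is enough to find $f$ such that $L$ is the only composition factor of
$A_{\cJ}f$ which is not annihilated by $A_{\cJ}$. In case \eqref{thm10.1}, the algebra $A_{\cJ}$ is itself semisimple or commutative, and
any primitive idempotent $f$ with $fL\neq0$ has this property.

In case \eqref{thm10.2}, take $f=e$. Right multiplication by $e$ has a non-negative idempotent matrix. This matrix has the positive
eigenvector $e$ on one side and the positive eigenvector $d$ on the other. Hence, after reordering $\cJ$, it is block diagonal with
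irreducible blocks. Each block has rank one, by the Perron--Frobenius theorem. For $\rF\in\cJ$, the space $\rF A_{\cJ}$ lies in the span of
the block which contains $\rF$. It follows that $\rF A_{\cJ}e=\Omega\,\rF e$.

The module $A_{\cJ}e$ has top $L$. Its unique maximal submodule is annihilated by $e$, because $eA_{\cJ}e=\Omega e$. If $x$ lies in this
submodule, then $\rF x\in\Omega\,\rF e$ and $e\rF x=0$. As $e\rF e=d(\rF)e\neq0$, we get $\rF x=0$. Thus $A_{\cJ}$ annihilates the maximal
submodule, as required.
\end{proof}

\begin{corollary}\label{cor11}
Assume that $A_{\cC}$ is semisimple. If $r=0$, then $[\cC]$ splits over a cyclotomic field. If $r=1$, then $[\cC]$ splits over
$\overline{\bQ}(v^{1/n})$, for some $n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm10}, the center splits over a field of the stated form. For $r=0$, use that the maximal abelian extension of $\bQ$ has
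trivial Brauer group, by class field theory. For $r=1$, use Tsen's theorem.
\end{proof}

The case $r=0$ contains \cite[Theorem~8.51]{ENO}. The ring $\Lambda_\infty$ in Theorem~\ref{thm10} cannot be made smaller. Indeed, the
monoidal category of $\bZ/n$-graded vector spaces has $\zeta_n$ as a character value. Vector spaces graded by $\frac1n\bZ$, with linear maps
of all integer degrees as morphisms, form a $\bZ$-graded finitary monoidal category with Grothendieck ring $\bZ[v^{\pm1/n}]$. The same
construction works for each of the $r$ parameters.

We do not know whether Theorem~\ref{thm10} holds for every simple module, without any of the three conditions.

\section{Application: quantum cohomology of flag varieties}\label{s7}

\subsection{Non-existence of a categorification}\label{s7.1}

The small quantum cohomology ring of a flag variety has a basis of Schubert classes whose structure constants are polynomials, with
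non-negative integer coefficients, in the quantum parameters. So it has the formal properties of a graded Grothendieck ring. For
Grassmannians, it is indeed a Verlinde algebra, see \cite{Wi}. The situation is different for complete flags.

Let $\mathrm{QH}_n$ be the small quantum cohomology ring of the variety of complete flags in $\mathbb{C}^n$, with quantum parameters
$v_1,\dots,v_{n-1}$. It is free of finite rank over $\bZ[v_1,\dots,v_{n-1}]$. By \cite{GK}, see also \cite{FGP}, it has the following
presentation over this ring. The generators are $x_1,\dots,x_n$. The relations say that the characteristic polynomial of the
tridiagonal matrix with diagonal $(x_1,\dots,x_n)$, superdiagonal $(v_1,\dots,v_{n-1})$ and subdiagonal $(-1,\dots,-1)$ is $T^n$.

\begin{theorem}\label{thm12}
Let $n\geq3$ and $r=n-1$. There is no $\bZ^r$-graded finitary $2$-category $\cC$, over any algebraically closed field, such that $[\cC]$
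is isomorphic to $\mathrm{QH}_n[v_1^{-1},\dots,v_r^{-1}]$ as a $\Lambda$-algebra.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm12}}\label{s7.2}

Assume that $\cC$ exists. Then $A_{\cC}$ is commutative. By Theorem~\ref{thm10}, all roots of the characteristic polynomial of $x_1$ on
$\mathrm{QH}_n$ lie in $\Lambda_\infty$. They are integral over $\bZ[v_1,\dots,v_r]$. Hence they are polynomials in
$v_1^{1/3k},\dots,v_r^{1/3k}$, for some $k\geq1$. Specialise
\begin{displaymath}
v_1^{1/3k}\mapsto1,\qquad v_2^{1/3k}\mapsto s,\qquad v_i^{1/3k}\mapsto0\quad\text{for }i\geq3.
\end{displaymath}
Then all roots of the specialised characteristic polynomial lie in $\overline{\bQ}[s]$.

Set $t=s^k$, so that $v_1=1$ and $v_2=t^3$. If we also set $x_i=0$ for $i>3$, then the tridiagonal matrix becomes block triangular, with a
nilpotent second block. The relations reduce to
\begin{displaymath}
x_1+x_2+x_3=0,\qquad x_1x_2+x_1x_3+x_2x_3+1+t^3=0,\qquad x_1x_2x_3+x_3+t^3x_1=0.
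\end{displaymath}
They are satisfied by
\begin{displaymath}
(x_1,x_2,x_3)=(y,(t-1)y,-ty),\qquad\text{where }\ y^2=1+t.
\end{displaymath}
By the Cayley--Hamilton theorem, $y$ is a root of the specialised characteristic polynomial. Thus $1+s^k$ is a square in
$\overline{\bQ}[s]$. This is impossible, since all its roots are simple. \qed

For $n=3$ and $v_1=v_2=1$, the eigenvalues of $x_1$ are $\pm\sqrt2$ and the primitive twelfth roots of unity. All of them are cyclotomic,
so the grading is essential for this obstruction.

\end{document}
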